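\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\P{{\mathbf P}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\PGL{\mathrm{PGL}}
\def\tr{\mathrm{tr}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\title[Superelliptic jacobians in positive characteristic]
{Superelliptic jacobians without extra endomorphisms in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
This note deals with the curves
$$C_{f,m}: y^m=f(x)$$
over a field of characteristic $p>0$. We show that a large Galois group $\Gal(f)$ leaves the new part $J^{(f,m)}$ of the jacobian with no endomorphisms besides the obvious ring $\Z[\zeta_m]$. The exponent $m$ need not be a prime power.

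In detail, let $f$ have degree $n\ge5$ and Galois group $\Sn$ or $\An$. We prove that $\End(J^{(f,m)})=\Z[\zeta_m]$ as soon as $p$ and $m$ exceed a constant that depends {\sl only on $n$}. The same holds for every primitive Galois group except the solvable ones of prime degree, and for no other transitive group. For $\Sn$ and $\An$ and any $p$ not dividing $n$, we get the conclusion for all but finitely many $m$. A lower bound for $m$ is unavoidable: there are counterexamples with $m=n(n-1)$ for all $p>n$.

The starting point is Zarhin's theorem \cite{Z1} for $m=2$: if $\Gal(f)$ is $\Sn$ or $\An$ then the jacobian has endomorphism ring $\Z$ or is supersingular. He later excluded the second case when $n\ge7$ or $p\ne3$ \cite{Z2}. In characteristic $0$ the theorem was extended to prime powers $m$ by Zarhin \cite{Z3}, \cite{Z5} and Xue \cite{Xue}. In characteristic $p$ the closest earlier result is \cite{Z4}, where $m$ is a prime power and the jacobian is assumed to be ordinary. These proofs rest on the Galois module of points killed by $1-\zeta_m$, which is zero unless $m$ is a prime power.

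We look instead at the power of $p$ that divides an endomorphism on each eigenspace of crystalline cohomology. The Gauss--Manin connection forces this power to drop, on average, under Frobenius. This is absurd, because Frobenius permutes the eigenspaces. The required property of the connection comes from a Clifford-type argument modelled on that of \cite{Z1}. Small primes are treated by $\ell$-adic monodromy.

The method gives nothing new for small $m$, and our constant is not explicit. We do not know whether the bound for $m$ can be made independent of $f$ for small $p$, or what happens when $p$ divides $n$.

\section{Main result}
In what follows $K$ is a field of characteristic $p>0$ with algebraic closure $K_a$, and $f\in K[x]$ is a separable polynomial of degree $n\ge5$, which we may take to be monic. Let $m>n$ be prime to $p$ and let $\zeta\in K_a$ be a primitive $m$th root of unity. The smooth projective model $C_{f,m}$ of $y^m=f(x)$ has the automorphism $\delta(x,y)=(x,\zeta y)$. Let $J^{(f,m)}$ be the abelian subvariety of its jacobian cut out by the $m$th cyclotomic polynomial in $\delta$. It has dimension $(n-1)\varphi(m)/2$, and its ring $\End(J^{(f,m)})$ of $K_a$-endomorphisms contains $\Z[\delta]=\Z[\zeta_m]$ (\cite{XY}, Sect.~2).

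Call a subgroup of $\Sn$ {\sl admissible} if it is primitive and, in case $n$ is prime, not solvable. Both $\Sn$ and $\An$ are admissible.

\begin{thm}\label{main}
For every $n\ge5$ there is a constant $N(n)$ with the following property. Let $K$ be any field of characteristic $p>0$, let $f\in K[x]$ be separable of degree $n$, and let $m$ run through the integers prime to $p$.
\begin{enumerate}
\item[(i)] If $\Gal(f)$ is admissible and $p>N(n)$ then
$$\End(J^{(f,m)})=\Z[\zeta_m]\quad\text{for all } m>N(n).$$
\item[(ii)] If $\Gal(f)$ is $\Sn$ or $\An$ and $p\nmid n$ then $\End(J^{(f,m)})=\Z[\zeta_m]$ for all but finitely many $m$.
\end{enumerate}
In particular, these $J^{(f,m)}$ are absolutely simple and not supersingular.
\end{thm}

\begin{exs}
\begin{enumerate}
\item If $p\nmid 2n(n-1)$ then $x^n-x$ is a Morse polynomial, so $x^n-x+t$ has Galois group $\Sn$ over $\F_p(t)$ (\cite{Serre}, Sect.~4.4). Thus the theorem applies to $y^m=x^n-x+t$.

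\item Let $1<b<n<p$ with $b$ prime to $n$, let $a>1$ divide $n$, and put
$$f=x^n-t(1-x)^b,\qquad m=ab.$$
The cover $t=x^n/(1-x)^b$ is tame with three branch points. Its group is generated by an $n$-cycle and a transposition whose product has type $(b,n-b)$, so $\Gal(f)=\Sn$. The functions $X=x^{n/a}/y^b$ and $Y=(1-x)/y^a$ map $C_{f,m}$ equivariantly to the curve $X^a-tY^b=1$. Each faithful character of $\langle\delta\rangle$ occurs once in $H^1$ of that curve. Hence $J^{(f,m)}$ has a factor of dimension $\varphi(m)/2$ and is not simple. So $N(n)\ge n(n-1)$, and every $m$ that is not a prime power is an exception in some degree.

\item No other transitive group can be allowed in (i). An imprimitive group lies in a wreath product ${\mathbf S}_d\wr{\mathbf S}_{n/d}$. For $p>n$ it is therefore the Galois group of $\prod_{i=1}^{n/d}(x^d-x-t_i)=g(x^d-x)$ over a suitable field, the $t_i$ being indeterminates. Then $J^{(g,m)}$ is a proper factor of $J^{(f,m)}$. A solvable transitive group of prime degree is the Galois group of $x^n-t$ over $\F_p(t)$ for infinitely many $p$, and $y^m=x^n-t$ is a quotient of a Fermat curve.
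\end{enumerate}
\end{exs}

\begin{rem}\label{norm}
Let $\alpha_1,\dots,\alpha_n$ be the roots of $f$, let $k$ be the algebraic closure of $\F_p$ in $K_a$, and put $\beta_i=(\alpha_i-\alpha_1)/(\alpha_2-\alpha_1)$. Suppose that all $\beta_i$ lie in $k$. Then the Galois group of $f$ over $Kk$ acts on the roots by affine maps, so it is solvable, and it is cyclic if $p>n$. It is normal in $\Gal(f)$ with abelian quotient. This cannot happen if $\Gal(f)\supset\An$, or if $\Gal(f)$ is admissible and $p>n$.

So in these cases $L=k(\beta_1,\dots,\beta_n)$ is transcendental over $k$ and has a nonzero $k$-derivation $\partial$, which cannot kill all the $\beta_i$. Replacing $f$ by $\prod(x-\beta_i)$ does not change $C_{f,m}$ over $K_a$. Call a {\sl polynomial} admissible if, after extension of scalars, an affine substitution and multiplication by a constant, it has admissible Galois group over some field. In proving (i) we may thus assume:
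\begin{enumerate}
\item[$(*)$] $f$ is monic and admissible, its roots $\alpha_i$ lie in a field $L$ with a derivation $\partial$, and $\partial$ does not kill all the ratios $(\alpha_i-\alpha_1)/(\alpha_2-\alpha_1)$.
\end{enumerate}
Here $L$ is finitely generated over $k$ and may be replaced by any finite separable extension.
\end{rem}

We identify units modulo $m$ with integers $0<a<m$. Let $H_a$ be the eigenspace of $H^1_{dR}(C_{f,m}/L)$ on which $\delta^*=\zeta^{-a}$, and let $F_a\subset H_a$ consist of the regular differentials. Then
$$\dim H_a=n-1,\qquad \dim F_a=h(a):=[na/m].$$
A subspace of $H_a$ is {\sl horizontal} if it is stable under the Gauss--Manin derivative along $\partial$. Part (i) of the theorem rests on the next statement.

\begin{thm}\label{main2}
Assume $(*)$, and let $p$ be large enough in terms of $n$. Then there is a set $\Sigma\subset\F_p$ with at most $n(n-1)/2$ elements and the following property. If $m>n$, $h(a)\ge1$ and the residue of $a/m$ modulo $p$ is not in $\Sigma$, then no proper horizontal subspace of $H_a$ contains $F_a$.
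\end{thm}

Section \ref{pf} derives Theorem \ref{main}(i) from Theorem \ref{main2}, whose proof occupies Sections \ref{dR} and \ref{gen}. Theorem \ref{main}(ii) is proved in Section \ref{mon}.

\section{Proof of main result}\label{pf}
Put $X=J^{(f,m)}$. Let $M$ be its first $\ell$-adic or crystalline cohomology, with coefficients in a field of characteristic $0$ containing the $m$th roots of unity. We have the decomposition $M=\bigoplus_a M_a$ into eigenspaces of $\delta$, with projectors $\pi_a$.

\begin{lem}\label{comp}
If $\End(X)\ne\Z[\zeta_m]$ then there are $u\in\End(X)$ and a unit $c$ modulo $m$ such that all the maps $u_a=\pi_{ca}u^*\pi_a:M_a\to M_{ca}$ are nonzero, and non-scalar if $c=1$.
\end{lem}

\begin{proof}
As $\Z[\zeta_m]$ is a maximal order, there is an endomorphism $u\notin\Q[\delta]$. The trace form on $\End(X)\otimes\Q$ is nondegenerate, so this algebra acts faithfully on $M$ after any extension of scalars. We may therefore compute in $\End(X)\otimes\Q(\zeta_m)$, where the Galois group of $\Q(\zeta_m)$ fixes $u$ and permutes the $\pi_a$ by multiplication of the indices. If $u$ does not commute with $\delta$ then $\pi_{ca}u^*\pi_a\ne0$ for some $c\ne1$ and some $a$, and hence for all $a$. If $u$ commutes with $\delta$ and is scalar on one $M_a$ then it is scalar on all of them and lies in $\Q[\delta]$, which is not the case.
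\end{proof}

For a unit $c$ let $T_c$ be the set of units $a$ such that
$$\begin{cases}h(a)=1&\text{if }c=1,\\
h(a)=n-2&\text{if }c=-1,\\
h(ca)=0\text{ and }1\le h(a)\le n-2&\text{otherwise.}\end{cases}$$

\begin{lem}\label{count}
There is $\gamma=\gamma(n)>0$ such that $\#T_c\ge\gamma\varphi(m)$ for all $c$, provided that $m$ is large enough in terms of $n$.
\end{lem}

\begin{proof}
The mean of $e^{2\pi i ra/m}$ over the units $a$ is $R(r)=\mu(d)/\varphi(d)$, where $d$ is the order of $r$ in $\Z/m\Z$. So the points $a/m$ become equidistributed, which settles $c=\pm1$.

Let $\psi$ be the characteristic function of the arc $(-1/n,1/n)$ in ${\mathbf R}/\Z$. For $j\ne0$ its Fourier coefficients are $\psi_j=\sin(2\pi j/n)/(\pi j)$. Suppose the lemma is false. Then there is a sequence of pairs $(m,c)$ with $m\to\infty$ and $c\ne\pm1$ along which the mean of $|\psi(ca/m)-\psi(a/m)|$, which equals $4\#T_c/\varphi(m)$, tends to $0$. So the mean of $\psi(ca/m)e^{2\pi ia/m}$ tends to $\psi_1$. Approximating $\psi$ in $L^1$ by its Fourier sums, we find for each $\eta>0$ a $Q$ with
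$$\liminf\sum_{|j|\le Q}\psi_jR(1+jc)\ge\psi_1-\eta.$$
For two distinct $j$ the product of the orders of $1+jc$ is at least $m/2Q$. Hence all terms but at most one are $o(1)$. The remaining term is $o(1)$ if $j=0$, at most $\psi_1/2$ if $j=\pm1$, and at most $\sup_{j\ge2}|\psi_j|<\psi_1$ otherwise. For small $\eta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $p$ and $m$ be large, assume $(*)$, and suppose that $\End(X)\ne\Z[\zeta_m]$. We enlarge $L$ so that all endomorphisms are defined over it.

{\bf Step 1}. Let $\mathcal O\supset W(k)$ be a Cohen ring of $L$ with a lifting $\phi$ of Frobenius. We use the following facts from Dieudonn\'e theory \cite{BBM}, \cite{Oda}. The crystal $H^1_{\rm cris}(X)$ gives a free $\mathcal O$-module $M$ with a connection, whose reduction modulo $p$ is $H^1_{dR}(X/L)$ with its Gauss--Manin connection. The Verschiebung maps $M$ isomorphically onto $\phi^*M'$, where $M'\subset M$ is the preimage of the space of regular differentials. Endomorphisms of $X$ commute with the connection and with Verschiebung.

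Since $p\nmid m$, we have $M=\bigoplus M_a$ with $M_a/pM_a=H_a$ and $M_a'/pM_a=F_a$. Verschiebung identifies $M_{pa}$ with $\phi^*M'_a$. Take $c$ and $u_a$ from Lemma \ref{comp}. If $c=1$, replace $u_a$ by $u_a-\tr(u_a)/(n-1)$. In all cases the $u_a$ are nonzero and commute with the connection, and $u_{pa}$ is identified with the pull-back under $\phi$ of $u_a:M'_a\to M'_{ca}$.

Write $u_a=p^{\nu(a)}v_a$, where $v_a:M_a\to M_{ca}$ has nonzero reduction $\bar v_a$. The kernel and image of $\bar v_a$ are horizontal. Put $\epsilon(a)=\nu(pa)-\nu(a)$, so that
\begin{equation}\label{zero}
\sum_a\epsilon(a)=0.
\end{equation}
By the identification above, $\epsilon(a)$ is the largest integer $j$ with $v_aM'_a\subset p^jM'_{ca}$. Since $pM\subset M'\subset M$, we have $\epsilon(a)\in\{-1,0,1\}$, and
\begin{align*}
\epsilon(a)\ge0&\ \Longrightarrow\ \bar v_aF_a\subset F_{ca},\\
\epsilon(a)=1&\ \Longrightarrow\ \bar v_aF_a=0\ \text{ and }\ \bar v_aH_a\subset F_{ca}.
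\end{align*}

{\bf Step 2}. Call a unit $b$ {\sl good} if neither $b/m$ nor $1-b/m$ reduces into $\Sigma$. The cup product is compatible with the connection, and it makes $H_b$ dual to $H_{-b}$ with $F_b^\perp=F_{-b}$. So for good $b$ Theorem \ref{main2} gives:
\begin{enumerate}
\item[(A)] if $h(b)\ge1$, no proper horizontal subspace of $H_b$ contains $F_b$;
\item[(B)] if $h(b)\le n-2$, no nonzero horizontal subspace lies in $F_b$.
\end{enumerate}
Let $Z$ be the set of $a$ such that $a$ or $ca$ is not good. Then $Z=-Z$. By inclusion and exclusion, a residue class modulo $p$ contains at most $\varphi(m)/p+2^{\omega(m)}$ of our units, where $\omega(m)$ is the number of prime divisors of $m$. Hence
\begin{equation}\label{Z}
\#Z\le2n^2\bigl(\varphi(m)/p+2^{\omega(m)}\bigr).
\end{equation}

{\bf Step 3}. Let $a\notin Z$. We claim that $\epsilon(a)=-1$ in each of the following three cases.

First, let $h(ca)=0<h(a)$. If $\epsilon(a)\ge0$ then $\bar v_a$ kills $F_a$, so $\bar v_a=0$ by (A), which is false.

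Second, let $h(ca)=1<h(a)$. If $\epsilon(a)\ge0$ then $\bar v_aF_a$, being nonzero by (A), is the line $F_{ca}$. By (A) for $ca$, the map $\bar v_a$ is surjective and therefore bijective. This contradicts $h(a)>1$.

Third, let $c=1$ and $h(a)=1$. If $\epsilon(a)\ge0$ then $\bar v_a$ acts on $F_a$ by a scalar $\theta$. The characteristic polynomial of $\bar v_a$ has degree $n-1<p$ and its coefficients are killed by $\partial$, so $\partial\theta=0$. Thus $\ker(\bar v_a-\theta)$ is horizontal, and $\bar v_a=\theta$ by (A). But $\bar v_a$ is nonzero and has trace $0$.

{\bf Step 4}. By Step 3, $\epsilon=-1$ on $T_c\setminus Z$. Suppose that $a\notin Z$ and $\epsilon(a)=1$. Then $h(a)=0$ by (A) and $h(ca)=n-1$ by (B). So $h(-a)=n-1$ and $h(-ca)=0$, whence $\epsilon(-a)=-1$ and $-a\notin T_c$. The terms $a$ and $-a$ cancel in \eqref{zero}, and we get
$$0\le\#Z-\#(T_c\setminus Z).$$
Thus $\#T_c\le2\#Z$. Since $2^{\omega(m)}=o(\varphi(m))$, this contradicts \eqref{Z} and Lemma \ref{count} once $p$ and $m$ are large in terms of $n$.
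\end{proof}

\section{De Rham cohomology of superelliptic curves}\label{dR}
Let $\cP\subset L[x]$ be the space of polynomials of degree at most $n-2$. A polynomial $Q$ of degree at most $2n-2$ can be written uniquely as
$$Q=A_Qf+B_Qf',\qquad A_Q\in\cP,\quad\deg B_Q\le n-1.$$
Let $\partial$ act on polynomials through their coefficients. For a constant or an indeterminate $s$ put
\begin{equation}\label{nabla}
\nabla P=\partial P-sA_{P\partial f}-B'_{P\partial f},\qquad
W(s)=\det(1,\nabla1,\dots,\nabla^{n-2}1).
\end{equation}
Then $W(s)\in L[s]$ has degree at most $(n-1)(n-2)/2$.

Now let $s=a/m$ and write $f^{-s}$ for $y^{-a}$. Let $D\subset\P^1$ consist of $\infty$ and the roots of $f$. Consider the complexes
$$\mathcal C_j:\quad f^{1-s}\mathcal O_{\P^1}(-j\infty)\longrightarrow f^{1-s}\Omega^1_{\P^1}(\log D)(-j\infty).$$
The $\zeta^{-a}$-part of the direct image of the de Rham complex of $C_{f,m}$ is $\mathcal C_{n-h(a)}$. In particular, $F_a$ consists of the forms $Pf^{-s}dx$ with $\deg P<h(a)$. The differential of $\mathcal C_j/\mathcal C_{j+1}$ is multiplication by $n(1-s)-j$. So if $\prod_{j=1}^{n-1}(ns-j)\ne0$ in $\F_p$, then $H_a$ is also computed by $\mathcal C_1$. The first term of $\mathcal C_1$ has no cohomology, and we get
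$$H_a=\cP\cdot f^{-s}dx.$$

The Gauss--Manin derivative is found by lifting a form to an absolute logarithmic form and differentiating \cite{KO}. Write $dg=g'\,dx+\partial g\,dt$ and $B=B_{P\partial f}$. We have $B(\alpha_i)=-P(\alpha_i)\partial\alpha_i$ and $\deg B<n$. So $f^{-s}(P\,dx+B\,dt)$ is a global logarithmic lifting of $Pf^{-s}dx$ with coefficients in $f^{1-s}\mathcal O_{\P^1}(-\infty)$. Its differential is $(\nabla P)f^{-s}dt\wedge dx$. Hence the Gauss--Manin derivative is the operator \eqref{nabla}. If moreover $W(s)\ne0$, then $f^{-s}dx$ lies in no proper horizontal subspace.

Therefore Theorem \ref{main2} holds whenever $W$ is a nonzero polynomial: we take for $\Sigma$ the set of roots of $W(s)\prod_{j=1}^{n-1}(ns-j)$ in $\F_p$. We are left with a question of differential algebra, and it is enough to answer it in characteristic $0$.

\begin{thm}\label{wron}
Let $L$ be an arbitrary field of characteristic $0$ with a derivation $\partial$, and let $f$ satisfy $(*)$. Then $W\ne0$.
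\end{thm}

Indeed, suppose that for infinitely many $p$ there is a triple $(L,\partial,f)$ of characteristic $p$ and degree $n$ that satisfies $(*)$ and has $W=0$. We may assume that the admissible group involved is always the same. An ultraproduct of Galois extensions with a fixed finite group is Galois with that group. So a nonprincipal ultraproduct of these triples satisfies $(*)$. It has characteristic $0$ and $W=0$, against Theorem \ref{wron}.

\section{The generic exponent}\label{gen}
In this section $L$, $\partial$ and $f$ are as in Theorem \ref{wron}. We may assume that $L$ is algebraically closed; then so is its field of constants $C$. For a root of unity $c$, the absolute Galois group of $L(z)$ permutes the roots of $f(x)-cz$. Let $V_c$ be its representation on the $L$-valued functions with sum zero on these roots.

The following lemma belongs to the theory of the polynomials $f(x)-cf(y)$ developed by Fried, Avanzi--Zannier and Gusi\'c; see \cite{AZ}, \cite{FG}. We include a proof. Its divisibility argument is a standard one for difference sets, due to Turyn \cite{Tu} and Ma.

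\begin{lem}\label{Vc}
The representations $V_c$ are irreducible and pairwise non-isomorphic.
\end{lem}

\begin{proof}
The assertion is unaffected by extension of $L$, affine substitutions and scaling. So we may assume that $f$ is monic, has admissible Galois group over a subfield $K_0$, and has roots with sum $0$.

The Galois group $G$ of $f(x)-z$ over $K_0(z)$ contains $\Gal(f)$. The group $G_0$ over $L(z)$ is normal in $G$ and contains an $n$-cycle. It therefore has at most one system of blocks of each size, and such a system is preserved by $G$. So $G_0$ is primitive. By the theorems of Schur and Burnside, a primitive group with an $n$-cycle is doubly transitive, or else $n$ is prime and the cycle generates a normal subgroup (\cite{DM}, Sect.~3.5). The latter would make $G$ solvable of prime degree. Hence $G_0$ is doubly transitive and all $V_c$ are irreducible.

If two of them are isomorphic, then $f(x)-cf(y)$ is reducible for some root of unity $c\ne1$. Take a factor of degree $r$, with $0<r<n$, monic in $x$. Let $X(w)=\sum_{j\le1}b_jw^j$ satisfy $f(X(w))=w^n$, with $b_1=1$; then $b_0=0$. Let $\omega$ be a primitive $n$th root of unity and let $cg^n=1$. For $y=X(gw)$ the roots of our factor are the $X(\omega^iw)$ with $i$ in a set $I\subset\Z/n\Z$ of size $r$. Their sum has the form $\lambda y$ with $\lambda\in L$. Thus
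$$b_j\hat I(j)=\lambda g^jb_j,\qquad\text{where }\ \hat I(j)=\sum_{i\in I}\omega^{ij}.$$
As $V_1$ is irreducible, the $n$ series $X(\omega^iw)$ span a space of dimension $n-1$. So every nonzero class modulo $n$ contains a $j$ with $b_j\ne0$. Hence the $\hat I(j)$ with $j\not\equiv0$ differ from one another by roots of unity. By Parseval's formula, $\hat I(j)^2$ is a root of unity times the integer $\kappa=r(n-r)/(n-1)$.

Suppose that $1<r<n-1$. Then $\kappa$ has a prime divisor $\ell$. If $\ell\nmid n$, then $\ell$ is unramified in $\Z[\omega]$ and so divides all these $\hat I(j)$. By Fourier inversion the characteristic function of $I$ is constant modulo $\ell$, which is absurd.

If $\ell\mid n$, then $\ell\mid r$ and $\ell^2\mid\kappa$, so again $\ell$ divides these $\hat I(j)$. Write $\Z/n\Z=\Z/\ell^e\Z\times\Z/n'\Z$ with $\ell\nmid n'$, and apply Fourier inversion in the second factor. For each fibre $I'\subset\{0,\dots,\ell^e-1\}$ of $I$, we find that $\sum_{i\in I'}T^i$ is divisible in $\F_\ell[T]$ by the $\ell^e$th cyclotomic polynomial. Then $I$ is stable under the subgroup of order $\ell$ and $\hat I(1)=0$, which is absurd as well.

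So there is a linear factor, that is, $f(\lambda y)=cf(y)$ for some $\lambda\ne1$. The scalars that permute the roots of $f$ then form a nontrivial group, whose orbits are blocks for $\Gal(f)$. By primitivity there is one orbit and $f=x^n-b$. But then $G_0$ is cyclic, a contradiction.
\end{proof}

Let $s$ be an indeterminate and let $H$ be the quotient of $L(s)[x,1/f]f^{-s}dx$ by the exact forms. Reduction of poles identifies $H$ with $\cP\otimes_LL(s)$, and $\partial$ induces the operator $\nabla$ of \eqref{nabla}. The substitution $s\mapsto s+1$ induces a semilinear bijection $\sigma$ of $H$ that commutes with $\nabla$. This is the classical contiguity operator; compare \cite{LS}. On $\cP$ it is given by the matrix
$$\Lambda(s):P\mapsto A_P+B_P'/s.$$

\begin{lem}\label{det}
Up to a nonzero constant, $\det\Lambda(s)=s^{1-n}\prod_{j=1}^{n-1}(ns-j)$.
\end{lem}

\begin{proof}
The map $P\mapsto A_P$ is division by $f$ in $L[x]/(f')$, so $\det(s\Lambda(s))$ has degree $n-1$. Let $s=j/n$ with $0<j<n$, and let $B$ be the polynomial part of $f^{s}$ at infinity. Then $P=Bf'-B'f/s=-s^{-1}f^{s+1}(Bf^{-s})'$ is a nonzero polynomial of degree at most $n-2$, and $\Lambda(s)P=0$.
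\end{proof}

\begin{proof}[Proof of Theorem \ref{wron}]
It suffices to show that $H$ is a simple $\nabla$-module, for then $1$ is a cyclic vector.

{\bf Step 1}. {\sl No subspace $U\ne0,H$ is stable under a power $\sigma^r$ with $r\ge1$.} For an integer $N\ge1$ and $P\in\cP$ let $Y_NP$ be the vector of residues of $Pf^{-N}dx$ at the $\alpha_i$. It lies in the space $V\subset L^n$ of vectors with sum zero. The map $Y_1:\cP\to V$ is bijective and $Y_{N+1}=Y_N\Lambda(N)$. By Lemma \ref{det}, all $Y_N$ are bijective.

Suppose that $U$ exists, and let $U(N)\subset\cP$ be the specialization of $U\cap\cP[s]$ at $s=N$. Then $Y_NU(N)$ is a proper subspace of $V$ that depends only on $N$ modulo $r$. Choose a nonzero linear form $\lambda$ on $V$ that kills it for $r\mid N$, and choose $0\ne P(s)=\sum s^jP_j\in U\cap\cP[s]$. Let $x_i\in L[[z]]$ be the root of $f(x)-z$ with constant term $\alpha_i$. Since $\sum_{N\ge1}z^Nf^{-N}=z/(f-z)$,
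$$\eta_i(z):=\sum_{N\ge1}\bigl(Y_NP(N)\bigr)_i\,z^N=\sum_j\Bigl(z\frac d{dz}\Bigr)^j\frac{zP_j(x_i)}{f'(x_i)}.$$
So the Galois group permutes the $\eta_i$ as it does the $x_i$. They have sum zero and are not all zero, so they span a copy of $V_1$. In particular, $\xi=\lambda(\eta_1,\dots,\eta_n)\ne0$. By the choice of $\lambda$ we have $\sum_{c^r=1}\xi(cz)=0$. But $\xi(cz)$ is a nonzero element of a copy of $V_c$, and this contradicts Lemma \ref{Vc}.

{\bf Step 2}. The sum of the simple $\nabla$-submodules of $H$ is $\sigma$-stable, and $\sigma$ permutes its isotypic components. By Step 1, $H$ is semisimple and isotypic. So its endomorphism algebra $R$ is a finite-dimensional simple algebra over $C(s)$, the field of constants of $L(s)$.

Conjugation by $\sigma$ extends $s\mapsto s+1$ to the center of $R$. The branch points of this extension of $C(s)$ form a finite set stable under translation. Hence it is unramified over the affine line, and so it is trivial. By Tsen's theorem $R$ is a matrix algebra over $C(s)$, of size $d$ say. Thus
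$$H=C(s)^d\otimes_{C(s)}H'$$
with $H'$ a simple $\nabla$-module. By the Skolem--Noether theorem, $\sigma=\sigma_1\otimes\sigma_2$ for semilinear bijections $\sigma_1,\sigma_2$ of the two factors.

{\bf Step 3}. {\sl Either $d=1$ or $\dim H'=1$.} By Lemma \ref{det}, the elementary divisors at $s=1/n$ of
$$\Lambda(s-r)\Lambda(s-r+1)\cdots\Lambda(s+r)$$
have exponents $0,\dots,0,1$. For large $r$ the change to a tensor product basis is regular and invertible at $1/n-r$ and at $1/n+r+1$. So these exponents are those of a tensor product of two matrices, and have the form $e_{ij}=\mu_i+\nu_j$. Then $e_{ij}+e_{i'j'}=e_{ij'}+e_{i'j}$. If both factors have dimension at least $2$, this does not allow exactly one nonzero exponent.

{\bf Step 4}. Suppose that $\dim H'=1$. Then $H$ has a basis $y_1,\dots,y_{n-1}$ with $\nabla y_i=by_i$ for a single $b\in L(s)$. At $s=\infty$ we have $\nabla=-sA+O(1)$, where $A$ is multiplication by $\partial f/f$ on $\cP=L[x]/(f')$. It follows that $b=-\theta s+O(1)$ with $\theta\in L$. Compare leading terms in
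$$\nabla(y_1\wedge\dots\wedge y_j)=jb\cdot y_1\wedge\dots\wedge y_j.$$
The limit at $\infty$ of the span of $y_1,\dots,y_j$ is thus stable under $A$, and the trace of $A$ on it is $j\theta$. These limits form a full flag, so $\theta$ is the only eigenvalue of $A$.

If $x_0$ is a root of $f'$ of multiplicity $\mu$, then $f\equiv f(x_0)$ and $\partial f\equiv\partial(f(x_0))$ modulo $(x-x_0)^\mu$. Hence $A$ is semisimple, and $A=\theta$. This means that $\partial f-\theta f=gf'$ with $\deg g\le1$. Evaluation at the roots gives $\partial\alpha_i=-g(\alpha_i)$. Then $\partial$ kills all the ratios in $(*)$, a contradiction. Therefore $d=1$ and $H$ is simple.
\end{proof}

\section{Monodromy}\label{mon}
We now prove Theorem \ref{main}(ii). Passing to a subfield, we may assume that $K$ is finitely generated. Specialization can only enlarge endomorphism rings, and Hilbert's irreducibility theorem over $\F_p(t)$ lets us keep the Galois group. So we may assume that $K$ is the function field of a smooth geometrically connected affine curve $S$ over a finite field with algebraic closure $k$. We shrink $S$ until $f$ has regular coefficients and invertible discriminant. The image of $\Pi=\pi_1(S_k)$ in $\Sn$ contains $\An$.

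By Remark \ref{norm}, the splitting field of $f$ over $Kk$ has a place $v$ at which the distances between the roots are not all equal. Let $t$ be a uniformizer. For each disc $B$ that is the smallest one containing some pair of roots, choose a coordinate $x_B$ that makes $B$ the unit disc, and write $f=t^{e_B}f_B(x_B)$ with $f_B$ primitive. The reduction $\bar f_B$ has $r_B\ge2$ distinct roots, and $\sum_B(r_B-1)=n-1$. Let $e_1,\dots,e_{n-1}$ be the list in which each $e_B$ is taken $r_B-1$ times. Since $e_B$ grows strictly as $B$ shrinks,
$$e:=\max(e_i-e_j)>0.$$
Fix a prime $\ell>\max(n,p,e)$.

Let $\chi$ run through the $\bar\Q_\ell$-valued multiplicative characters of the finite subfields of $k$, identified through norms, and let $\cL_\chi$ be the Kummer sheaf. ``Almost all'' means all but finitely many. For $\chi$ of order $m>n$, the groups $H^1_c(\{f_s\ne0\},f_s^*\cL_\chi)$, $s\in S$, form a lisse sheaf $\cH_\chi$ of rank $n-1$. These sheaves are the eigenspaces of $\delta$ in $H^1(J^{(f,m)})$. They are pure of weight $1$ and hence semisimple on $\Pi$ \cite{De}. We have $\cH_{\bar\chi}=\cH_\chi^\vee(-1)$, and the trace of Frobenius at $s\in S(\F_q)$ is $-\sum_{x\in\F_q}\chi(f_s(x))$.

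Put $\cE_\chi=\cH_\chi\otimes\cH_{\bar\chi}$, and let $G_\chi\subset\PGL_{n-1}$ be the Zariski closure of the image of $\Pi$. Steps 2 and 4 below follow Katz's treatment of Mellin transforms \cite{K2} and of Larsen's alternative \cite{K1}.

{\bf Step 1}. Let $\tau\in\Pi$ be an element of the inertia group of $v$ that generates tame inertia. It fixes the roots of $f$. Over $k((t^{1/m}))$, the special fibre of a semistable model of $C_{f,m}$ contains the curves $y_B^m=\bar f_B(x_B)$, where $y=t^{e_B/m}y_B$ \cite{BW}. The direct sum of the groups $H^1$ of their smooth models is an equivariant subquotient of $H^1(C_{f,m})$. Since $m>n$, the $\chi$-part of the summand for $B$ has dimension $r_B-1$, so these parts account for all of $\cH_\chi$. Now $\tau$ fixes $x_B$ and multiplies $y_B$ by the $e_B$th power of a fixed primitive $m$th root of unity. Hence
\begin{equation}\label{eig}
\tau\text{ has eigenvalues }\xi^{e_1},\dots,\xi^{e_{n-1}}\text{ on }\cH_\chi,
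\end{equation}
where $\xi=\xi_\chi$ has order $m$ and $\xi_{\chi^c}=\xi_\chi^c$. In particular, $\tau$ has order at least $m/e$ in $G_\chi$.

{\bf Step 2}. {\sl For a fixed character $\rho$, the number $d(\chi,\rho)=\dim\mathrm{Hom}_\Pi(\cE_\chi,\cE_{\chi\rho})$ is the same for almost all $\chi$.} Let $Y$ be the fourfold fibre power of $\{f\ne0\}$ over $S_k$. Put
$$g=\frac{f(x_1)f(x_3)}{f(x_2)f(x_4)}:Y\to{\mathbf G}_m,\qquad
\mathcal K=Rg_!\,\bigl(f(x_3)/f(x_4)\bigr)^*\cL_\rho.$$
By the K\"unneth and projection formulas,
$$d(\chi,\rho)=\dim H^2_c(S_k,\cE_\chi\otimes\cE_{\chi\rho})=\dim H^6_c({\mathbf G}_m,\mathcal K\otimes\cL_\chi).$$
If $\mathcal F$ is a perverse sheaf on ${\mathbf G}_m$, then $H^i_c(\mathcal F\otimes\cL_\chi)=0$ for $i\ne0$, unless $\cL_{\bar\chi}[1]$ is a constituent of $\mathcal F$. The Euler characteristic does not depend on $\chi$, because $\cL_\chi$ is tame. It remains to apply this to the perverse cohomology sheaves of $\mathcal K$.

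{\bf Step 3}. {\sl If $\chi$ has order $\ell^r$, then $G_\chi$ is finite or equals $\PGL_{n-1}$.} Here $\cH_\chi$ has a lattice over $\Z_\ell[\xi]$. Put $\lambda=\xi-1$. Modulo $\lambda$, the trace of Frobenius at $s$ is the number of rational roots of $f_s$ minus $1$. So the reduction of the lattice is the standard $(n-1)$-dimensional representation of the permutation group of the roots. It is absolutely simple for $\An$, as $\ell>n$. By the Schur--Zassenhaus theorem, the image of $\Pi$ contains a copy of $\An$, acting by its standard representation $V$. Let $*$ denote the adjoint for the invariant symmetric form on $V$, which we scale to be unimodular.

Write $\tau=1+\lambda T$. By \eqref{eig}, $T$ has the eigenvalues $e_i$ modulo $\lambda$, so its reduction is not scalar. The automorphism $\xi\mapsto\xi^{-1}$ sends $\tr(g)$ to $\tr(g^{-1})$ for $g\in\Pi$, and it sends $\lambda$ to $-\lambda$ modulo $\lambda^2$. Taking $g=\tau w$ with $w\in\An$, we get
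$$\tr(Tw)\equiv\tr(w^{-1}T)=\tr(T^*w)\pmod\lambda.$$
Hence $T\equiv T^*$. So $\tau^*\tau\equiv1+2\lambda T$ modulo $\lambda^2$, and $\tau$ is not an orthogonal similitude.

Let $\mathfrak g\subset\mathfrak{sl}(V)$ be the Lie algebra of $G_\chi$. The symmetric part of $\mathfrak{sl}(V)$ is the sum of the $\Sn$-modules attached to the partitions $(n-1,1)$ and $(n-2,2)$. They remain simple and distinct for $\An$, and they do not occur in $\mathfrak{so}(V)=\Lambda^2V$. Suppose that $\mathfrak g$ contains one of them. This module is not commutative, since commuting real symmetric operators of trace $0$ span at most $n-2$ dimensions. So its brackets span the simple $\Sn$-module $\mathfrak{so}(V)$. As $\mathfrak{so}(V)$ is a maximal subalgebra, $\mathfrak g=\mathfrak{sl}(V)$.

Otherwise $\mathfrak g\subset\mathfrak{so}(V)$. If $\mathfrak g\ne0$, then it is $\mathfrak{so}(V)$ or, for $n=5$, one of its two simple ideals. In either case its normalizer consists of similitudes, although it contains $\tau$. So $\mathfrak g=0$.

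{\bf Step 4}. {\sl For almost all $\chi$ we have $G_\chi=\PGL_{n-1}$.} By Jordan's theorem, a finite irreducible primitive subgroup of $\PGL_{n-1}$ has order bounded in terms of $n$. By Step 1, $G_\chi$ is not such a group when $\chi$ has large order. The group $\An$ is irreducible and primitive on $V$, as it has no proper subgroup of index less than $n$. So Step 3 gives $G_\chi=\PGL_{n-1}$ and $d(\chi,1)=2$ for $\chi$ of order $\ell^r$ with $r$ large.

By Step 2, $d(\chi,1)=2$ for almost all $\chi$, which means that $G_\chi$ is irreducible on $\mathfrak{sl}_{n-1}$. Such a group is irreducible and primitive, and its Lie algebra is $0$ or $\mathfrak{sl}_{n-1}$. The claim follows.

Suppose that $G_\chi=G_{\chi'}=\PGL_{n-1}$. By Goursat's lemma, the Zariski closure of $\Pi$ in $G_\chi\times G_{\chi'}$ is either the whole product or the graph of an automorphism. In the second case we call $\chi$ and $\chi'$ {\sl linked}. This is equivalent to $\cE_\chi\cong\cE_{\chi'}$ on $\Pi$, and to $d(\chi,\chi'\bar\chi)=2$.

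{\bf Step 5}. {\sl For a fixed $\rho\ne1$, only finitely many $\chi$ are linked to $\chi\rho$.} If not, then by Step 2 almost all are. The graph of an automorphism of $\PGL_{n-1}$ is its own normalizer, so it contains the Frobenius elements too. Automorphisms preserve the function $\tr(g)\tr(g^{-1})$. Fix a closed point $s$ and put $f_0=f_s$. Let $\F_q$ be any finite field over which $s$ and $\rho$ are defined. We obtain
$$\Bigl|\sum_x\chi(f_0(x))\Bigr|^2=\Bigl|\sum_x\chi\rho(f_0(x))\Bigr|^2$$
for all characters $\chi$ of $\F_q^*$, with a bounded number of exceptions.

Let $N_q(c)$ be the number of solutions of $f_0(x)=cf_0(y)\ne0$ in $\F_q$. The left side above is $\sum_cN_q(c)\chi(c)$. For every $\chi$ we have $\sum_{c\ne0}(N_q(c)-q)\chi(c)=O(q)$, by Weil's bound if $\chi\ne1$ and by direct counting if $\chi=1$. Fourier inversion now gives
\begin{equation}\label{O1}
(1-\rho(c))(N_q(c)-q)=O(1).
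\end{equation}

Since $p\nmid n$, the projective plane curve $f_0(x)=cf_0(y)$ is smooth for $c$ outside a finite set. Its $H^1$ forms a lisse sheaf $\cV$ of weight $1$. By \eqref{O1}, the Frobenius traces of $\cV$ and $\cV\otimes\cL_\rho$ differ by $O(1)$. Applying this to all powers of one Frobenius element, we see that the traces are equal. So the two sheaves have the same semisimplification. Hence the set of characters of the local monodromy of $\cV$ at $c=0$ is stable under multiplication by $\rho$.

On the other hand, put $c=w^n$ and $z=wy$. The curve becomes $f_0(x)=w^nf_0(z/w)$, and its fibre at $w=0$ is the smooth curve $z^n=f_0(x)$. So the local monodromy is given by the action of the $n$th roots of unity on $H^1$ of this fibre. Its characters are exactly the nontrivial ones of order dividing $n$. If this set were stable under $\rho$, it would contain $\bar\rho$ and hence $1$, a contradiction.

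{\bf Step 6}. Let $m$ be large and suppose that $\End(J^{(f,m)})\ne\Z[\zeta_m]$. Let $\chi$ have order $m$. Lemma \ref{comp} gives a nonzero map $\cH_\chi\to\cH_{\chi^c}$, non-scalar if $c=1$, that commutes with an open subgroup of $\Pi$. By Step 4, this subgroup has dense image in $\PGL_{n-1}$ on both sides. So $c\ne1$ by Schur's lemma, the map is an isomorphism, and $\chi$ is linked to $\chi^c$. Also $c\ne-1$, because a group with dense projective image preserves no nonzero bilinear form when $n-1\ge3$.

By \eqref{eig}, multiplication by $c$ permutes the differences $e_i-e_j$ modulo $m$. Let $m>2e^2$, and denote this permutation by $b\mapsto b'$. Then $eb'\equiv e'b$ modulo $m$, and therefore $eb'=e'b$. So multiplication by $e'/e$ permutes a finite set of integers containing $e$, and $e'=\pm e$. Thus $\chi^{\pm c}=\chi\rho$ for one of the signs, where $\rho^e=1$. Here $\rho\ne1$, since $c\ne\pm1$. As $\cE_{\chi^c}=\cE_{\chi^{-c}}$, the character $\chi$ is linked to $\chi\rho$. There are only finitely many such $\rho$, so Step 5 bounds $m$. This completes the proof of Theorem \ref{main}. \qed

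\end{document}
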